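\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}

\title{Final sizes of household epidemics are binomial mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cases of a disease may cluster in households because members infect one another, or because they share an unmeasured risk. We prove that for the classical household epidemic models these two explanations give exactly the same distribution of final outcomes. For every household size and all parameter values, the number infected is a binomial mixture under the Reed--Frost model, under the general stochastic epidemic, and whenever infectivity is a mixture of exponential distributions. Hence no test based on final outcomes can detect such transmission if the distribution of shared risk is unrestricted within each household size. We construct the equivalent risk explicitly and prove a partial converse: for gamma infectivity with an arbitrary fraction of noninfectious cases, the representation always holds if and only if the shape parameter is at most one. When exposure has the same distribution at two household sizes, transmission becomes estimable at the parametric rate.

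\medskip
\noindent\textit{Keywords:} Binomial mixture; contagion; exchangeability; final size; frailty; identifiability.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Counts of affected members in households are usually more variable than the binomial distribution allows. Two mechanisms are commonly offered in explanation. Under true contagion, each case raises the risk to other members. Under apparent contagion, members respond independently to a risk that varies between households. The difficulty of separating the two has been recognized since the work of Greenwood and Yule (1920), Feller (1943) and Bates and Neyman (1952), in which the negative binomial distribution arises from both. The distinction matters in practice, since isolating a case protects the rest of the household only under the first mechanism.

Often only the final status of each member is recorded, and investigators estimate transmission by fitting a mechanistic model. Longini and Koopman (1982) add community infection to the Reed--Frost model. Bailey (1953) derives the final size of the general stochastic epidemic, and Ball (1986) and Addy, Longini and Haber (1991) allow arbitrary infectious periods. Crawford and Zelterman (2015) connect Markov counting processes to the exchangeable Bernoulli sums of George and Bowman (1995). They separate exogenous risk from infectivity, and interpret positive fitted infectivity as evidence of interaction between units. They also dispense with marginal compatibility, the assumption that links clusters of different sizes (Pang and Kuk, 2007). This raises the question whether the distribution of final counts in households of a given size holds any evidence of transmission.

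Existing results do not settle this question. Shalizi and Thomas (2011) show that contagion and latent traits are generically confounded in nonparametric network models, but a specific epidemic model might still leave a recognizable signature. Sayyar, Hilton and House (2026) describe weak identifiability of internal and external rates within a parametric household model. Exact equivalences are known for branching models, in which susceptibles are never depleted. Joe and Zhu (2005) prove that the generalized Poisson distribution, the branching limit of the Reed--Frost final size, is a Poisson mixture. Clifford and Wei (1993) represent the deaths in a linear population model as a Cox process. For finite clusters, Liggett, Steif and T\'oth (2007) obtain mixture representations for the Curie--Weiss model and its relatives, using the quadratic form of their log-likelihoods. Epidemic final sizes have no such form.

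In this work, we show that the classical household epidemics are exactly binomial mixtures, at every finite household size and for every strength of transmission. The result covers constant infectivity and all mixtures of exponential distributions, including the usual gamma models of superspreading. We first review binomial mixtures and final size distributions. We then construct the equivalent shared risk, as a first passage time in one case and from lognormal variables in the other. Next we prove a partial converse, which identifies epidemics that no shared risk can imitate. We finish with consequences for testing and estimation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sums of conditionally independent Bernoulli variables}

Let $Z_1,\ldots,Z_n$ be exchangeable binary responses with sum $Y_n$. Their law is described by
\[
a_k=\Pr(Y_n=k)\Big/\binom nk,\qquad k=0,\ldots,n,
\]
the probability that the affected units are exactly a given set of size $k$. The law is a \emph{binomial mixture} if
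\begin{equation}
a_k=\E\big[P^k(1-P)^{n-k}\big],\qquad k=0,\ldots,n,
\label{eq:mix}
\end{equation}
for some random variable $P\in[0,1]$, which we call a \emph{latent risk}. Equivalently, the responses extend to an infinite exchangeable sequence. Finite exchangeability does not imply \eqref{eq:mix} (Diaconis, 1977), and binomial mixtures occupy a rapidly vanishing fraction of all exchangeable laws as $n$ grows (Wood, 1992). We need three standard facts.

\begin{lemma}\label{lem:basic}
Fix $n$.
\begin{enumerate}
\item[(a)] Limits and averages of binomial mixtures are binomial mixtures.
\item[(b)] If an exchangeable law has $a_k=C\,\E U^k$ for $k=0,\ldots,n$, where $C>0$ and $U\ge0$, then it is a binomial mixture.
\item[(c)] If $Q(x)=\sum_{j=0}^n q_jx^j$ is nonnegative on $[0,\infty)$ and $c>0$, then every binomial mixture satisfies $\sum_{j=0}^n q_jc^ja_{n-j}\ge0$.
\end{enumerate}
\end{lemma}

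\begin{proof}
The vectors \eqref{eq:mix} form the convex hull of a compact curve in $\mathbb R^{n+1}$. This set is compact and convex, which gives (a). In (b), $C\,\E(1+U)^n=\sum_k\binom nk a_k=1$. Reweight the law of $U$ by $C(1+U)^n$ and put $P=U/(1+U)$. In (c), the sum is the expectation of a polynomial in $P$ that equals $P^nQ(c(1-P)/P)$ for $P>0$, and so is nonnegative on $[0,1]$.
\end{proof}

\subsection{Examples of models for $P$}

\subsubsection{Binomial and beta binomial}
A constant $P$ gives the binomial distribution, and a beta distributed $P$ gives the beta binomial.

\subsubsection{Multiplicative binomial}
The model of Altham (1978) has $a_k\propto u^k\vartheta^{k(n-k)}$. For $\vartheta\le1$ this is proportional to the moment sequence of a lognormal variable, so Lemma \ref{lem:basic}(b) applies. This is the known representation of the ferromagnetic Curie--Weiss model (see Liggett, Steif and T\'oth, 2007).

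%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Epidemic counting processes}

Consider a cluster of $n$ susceptible units. Each is independently exposed to infection from outside with probability $1-e^{-\alpha}$, where $\alpha\ge0$. Unit $i$ has a total \emph{infectivity} $I_i\in[0,\infty)$. The $I_i$ are independent copies of a variable $I$, independent of the outside exposures, and we write
\[
\phi(z)=\E e^{-zI}.
\]
Given the infectivities, unit $i$ contacts each other unit with probability $1-e^{-I_i}$, independently across ordered pairs. We set $Z_i=1$ if unit $i$ is exposed from outside or is reached from such a unit by a chain of contacts. The sum $Y_n$ is the \emph{final size}. This is the standard model for a completed household outbreak. Latent periods and variation of infectiousness over time affect it only through the law of $I$.

The probabilities $a_k$ are given implicitly by the equations of Ball (1986), in the form used by Addy, Longini and Haber (1991). We include the short proof.

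\begin{lemma}\label{lem:ball}
The final size probabilities are the unique solution of
\begin{equation}
\sum_{k=0}^{n-j}\binom{n-j}{k}\frac{a_k}{\phi(j)^k}=e^{-j\alpha},\qquad j=0,\ldots,n.
\label{eq:ball}
\end{equation}
In particular, they are continuous functions of $\alpha,\phi(1),\ldots,\phi(n)$.
\end{lemma}

\begin{proof}
Let $L$ be a set of $n-j$ units. For $S\subseteq L$, let $A_S$ be the event that the epidemic confined to $L$ infects exactly $S$. The full epidemic infects exactly $S$ if and only if $A_S$ occurs and the other $j$ units escape both outside exposure and contact from $S$. Thus
\[
a_{|S|}=e^{-j\alpha}\,\E\Big[\mathbf 1_{A_S}\prod_{i\in S}e^{-jI_i}\Big].
\]
The event $A_S$ depends only on the outside exposures and the contacts made by $S$. The variable in brackets is therefore independent of $(I_i)_{i\in L\setminus S}$, and
\[
\frac{a_{|S|}}{\phi(j)^{|S|}}=e^{-j\alpha}\,\E\Big[\mathbf 1_{A_S}\prod_{i\in L}\frac{e^{-jI_i}}{\phi(j)}\Big].
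\]
The events $A_S$ partition the sample space and the product has mean 1. Summing over $S$ gives \eqref{eq:ball}. The system is triangular with nonzero diagonal.
\end{proof}

\subsection{Examples of models for $\phi$}

We call $I$ a \emph{mixture of exponentials} if it has the law of $\xi T$, where $T$ is standard exponential and $\xi\ge0$ is independent of $T$. Equivalently, $I$ has a completely monotone density on $(0,\infty)$ and possibly an atom at zero.

\subsubsection{Reed--Frost}
If $I=\lambda$ is constant, then $\phi(j)=q^j$ with $q=e^{-\lambda}$. This is the model of Longini and Koopman (1982).

\subsubsection{General stochastic epidemic}
Suppose that when $k$ units have been infected and $i$ of them remain infectious, within-cluster infections occur at rate $\beta i(n-k)$ and recoveries at rate $\gamma i$. This adds recovery to the infectivity term of Crawford and Zelterman (2015). Then $I$ is exponential with mean $\lambda=\beta/\gamma$, and $\phi(j)=1/(1+\lambda j)$.

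\subsubsection{Superspreading}
Gamma infectivity with shape $\kappa$ corresponds to the negative binomial offspring model of Lloyd-Smith and others (2005), in which small $\kappa$ describes superspreading. For $\kappa<1$ it is a mixture of exponentials, with $\xi$ proportional to a $\mathrm{Beta}(\kappa,1-\kappa)$ variable. The shapes fitted to household influenza data by Kinyanjui and House (2019) all lie in this range. A mixture of exponentials remains one if any fraction of cases is made noninfectious.

\subsection{The connection}

\begin{theorem}\label{thm:main}
Suppose that $I$ is constant or a mixture of exponentials. Then for every $n\ge1$ and $\alpha\ge0$, the law of $(Z_1,\ldots,Z_n)$ is a binomial mixture. For a mixture of exponentials, the latent risk can be chosen stochastically nondecreasing in $n$.
\end{theorem}

Define the polynomials
\[
e_j(p)=(1-p)^j\Big(1-p+\frac p{\phi(j)}\Big)^{n-j},\qquad j=0,\ldots,n.
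\]
Substituting \eqref{eq:mix} into the left side of \eqref{eq:ball} gives $\E e_j(P)$, and $e_0\equiv1$. By uniqueness in Lemma \ref{lem:ball}, $P$ is a latent risk for the epidemic if and only if
\begin{equation}
\E\,e_j(P)=e^{-j\alpha},\qquad j=1,\ldots,n.
\label{eq:goal}
\end{equation}

\subsubsection{Mixtures of exponentials}

We will find a single process $B$, started at $\alpha$ and without downward jumps, that makes all the functions $e^{-jB}e_j$ into martingales at once. Stopping it at zero then gives \eqref{eq:goal}. This use of optional stopping is classical for L\'evy processes with one-sided jumps (Bertoin, 1996). The work lies in showing that such a process exists.

The construction differs from that of Sellke (1983), who also describes the final size by a crossing time. There the crossing time depends on the resistances of the units themselves, so the responses are not conditionally independent Bernoulli trials.

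Suppose first that $\xi$ takes finitely many values, one of which is zero. Then
\[
\phi(z)=\theta_0+\sum_{i=1}^d\frac{\theta_ib_i}{z+b_i},\qquad 0<b_1<\cdots<b_d,
\]
where $\theta_0,\ldots,\theta_d$ are positive and sum to 1. We use the odds $y=p/(1-p)$ as an auxiliary time variable, and construct the responses in three steps.

\medskip
\noindent\textit{Step 1: Rates.} Fix $y\ge0$. The rational function $\phi(z)+y$ has negative derivative on the real line away from its poles. It decreases from $+\infty$ to $-\infty$ on each interval $(-b_{i+1},-b_i)$, and from $\theta_0+y>0$ to $-\infty$ on $(-\infty,-b_d)$. It therefore has $d$ simple negative zeros $-s_1(y),\ldots,-s_d(y)$. There are no others, because its numerator has degree $d$. Partial fractions give
\begin{equation}
\frac1{\phi(z)+y}=\frac1{\theta_0+y}-\sum_{i=1}^d\frac{c_i(y)}{z+s_i(y)},
\qquad c_i(y)=-\frac1{\phi'(-s_i(y))}>0.
\label{eq:pf}
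\end{equation}
The functions $s_i$ and $c_i$ are positive and continuous on $[0,\infty)$.

\medskip
\noindent\textit{Step 2: The process.} For $i=1,\ldots,d$, let points arrive on $[0,\infty)$ as independent Poisson processes with intensities
\[
\mu_i(y)=c_i(y)\Big(1+\frac n{s_i(y)}\Big).
\]
Give a point of type $i$ at $y$ an independent exponential mark with rate $s_i(y)$. Let $J(y)$ be the sum of the marks in $[0,y]$, and put
\[
B(y)=\alpha-\int_0^y\frac{du}{\theta_0+u}+J(y).
\]

\medskip
\noindent\textit{Step 3: The responses.} Let $\tau=\inf\{y\ge0:B(y)\le0\}$. Set $P=\tau/(1+\tau)$, with $P=1$ if $\tau=\infty$. Given $P$, draw $n$ independent Bernoulli$(P)$ responses.

\medskip
We now verify \eqref{eq:goal}. Fix $j\in\{1,\ldots,n\}$. The process $B$ has independent increments, and the Laplace functional of a marked Poisson process gives
\[
\E\,e^{-j\{B(y')-B(y)\}}=\exp\int_y^{y'}\psi_j(u)\,du,
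\qquad
\psi_j(y)=\frac j{\theta_0+y}-\sum_{i=1}^d\mu_i(y)\frac j{j+s_i(y)}.
\]
Evaluating \eqref{eq:pf} at $z=j$ and at $z=0$, we obtain
\[
\frac j{\theta_0+y}-\sum_i\frac{c_i\,j}{j+s_i}=\frac j{\phi(j)+y},
\qquad
\sum_i\frac{c_i}{s_i}\,\frac j{j+s_i}=\frac1{\phi(j)+y}-\frac1{1+y}.
\]
Consequently
\[
\psi_j(y)=\frac n{1+y}-\frac{n-j}{\phi(j)+y}=-\frac d{dy}\log f_j(y),
\]
where
\[
f_j(y)=\frac{\{1+y/\phi(j)\}^{n-j}}{(1+y)^n}=e_j\Big(\frac y{1+y}\Big).
\]
It follows that $M_j(y)=e^{-jB(y)}f_j(y)$ is a right-continuous martingale with $M_j(0)=e^{-j\alpha}$.

Since $B$ has no downward jumps, $B(y\wedge\tau)\ge0$ for all $y$, and $B(\tau)=0$ when $\tau<\infty$. The stopped martingale is thus bounded by the maximum of $e_j$ on $[0,1]$. If $\tau<\infty$, its limit is $e_j(P)$. If $\tau=\infty$, then $0\le M_j(y)\le f_j(y)\to0=e_j(1)$, so the limit is again $e_j(P)$. Optional stopping and bounded convergence give \eqref{eq:goal}.

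The functions $s_i$ and $c_i$ do not depend on $n$. Raising $n$ by one adds independent marked points with intensities $c_i/s_i$, which raises $B$ and can only increase $\tau$. This gives the stochastic ordering.

Finally, any $\xi\ge0$ is a limit in distribution of finitely valued variables with an atom at zero. The values $\phi(j)=\E(1+j\xi)^{-1}$ then converge, and by Lemma \ref{lem:ball} so do the $a_k$. Choose a subsequence along which the law of the latent risk converges weakly for every $n$. Both \eqref{eq:mix} and the stochastic ordering pass to the limit. This proves Theorem \ref{thm:main} for mixtures of exponentials.

\subsubsection{The latent risk for the general stochastic epidemic}

For exponential infectivity with mean $\lambda$, the construction has a simple form on the probability scale. Let jumps occur at $p\in(0,1)$ with intensity $1/(\lambda p^2)+n/p$, and let a jump at $p$ be exponential with mean $\lambda p$. Their compensated sum $\widetilde J(p)$ is well defined, since its variance $\int_0^p2\lambda(1+n\lambda u)\,du$ is finite. Then
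\begin{equation}
P=\inf\big\{p\ge0:\ \alpha+n\lambda p+\widetilde J(p)\le-\log(1-p)\big\}
\label{eq:general}
\end{equation}
is a latent risk. Indeed, $B(p)=\alpha+n\lambda p+\log(1-p)+\widetilde J(p)$ has independent increments and no downward jumps, and
\begin{align*}
\frac d{dp}\log\E e^{-jB(p)}
&=\frac j{1-p}-jn\lambda+\frac{(1+n\lambda p)\lambda j^2}{1+j\lambda p}\\
&=\frac j{1-p}-\frac{(n-j)j\lambda}{1+j\lambda p}=-\frac d{dp}\log e_j(p).
\end{align*}
The stopping argument above therefore applies unchanged. Without $\widetilde J$, the crossing in \eqref{eq:general} solves the deterministic final size equation $1-p=e^{-\alpha-n\lambda p}$.

\subsubsection{Constant infectivity}

Let $I=\lambda>0$ and $\alpha>0$, the other cases being binomial. Write $q=e^{-\lambda}$ and $\pi=e^{-\alpha}$.

We use the theorem of Thorin (1977) that every lognormal distribution is a generalized gamma convolution, and hence self-decomposable (see Bondesson, 1992). Precisely, if $W$ is lognormal and $0<\pi<1$, there is a variable $R\ge0$, independent of $W$, such that $\pi W+R$ has the law of $W$. A link between lognormal moments and the enumeration of labeled trees and graphs goes back to Mallows and Riordan (1968).

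Take $\log W\sim N(0,\lambda)$, so that $\E W^k=q^{-k^2/2}$. All moments of $R$ are finite, because $R\le\pi W+R$. Equating the $l$th moments of $\pi W+R$ and $W$, and multiplying by $q^{l^2/2}$, gives
\[
\sum_{k=0}^l\binom lk\pi^{l-k}q^{lk-k^2/2}\,\E R^k=1.
\]
Now set $l=n-j$ and multiply by $\pi^j$:
\[
\sum_{k=0}^{n-j}\binom{n-j}k q^{-jk}\Big[\pi^{n-k}q^{nk-k^2/2}\,\E R^k\Big]=\pi^j .
\]
The bracketed terms do not depend on $j$ and satisfy \eqref{eq:ball}, so they equal $a_k$. If $W'$ is a copy of $W$ independent of $R$, this says that
\[
a_k=\pi^n\,\E\big(q^nW'R/\pi\big)^k,\qquad k=0,\ldots,n.
\]
Lemma \ref{lem:basic}(b) completes the proof of Theorem \ref{thm:main}.\qed

\subsection{When the connection fails}
\label{sec:fail}

Theorem \ref{thm:main} does not hold for all epidemics. Given $I$, a scale $\lambda>0$ and a fraction $\theta\in(0,1]$, let $I_{\theta,\lambda}$ equal $\lambda I$ with probability $\theta$ and zero otherwise. Call $I$ \emph{robustly undetectable} if the epidemic with infectivity $I_{\theta,\lambda}$ gives a binomial mixture for all $n$, $\alpha$, $\theta$ and $\lambda$.

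\begin{theorem}\label{thm:converse}
Every mixture of exponentials is robustly undetectable. Conversely, if $I$ is robustly undetectable, then its law restricted to $(0,\infty)$ has a nonincreasing density. In particular, a gamma variable with shape $\kappa$ is robustly undetectable if and only if $\kappa\le1$.
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:main}. The last follows from the first two, since a gamma density with $\kappa>1$ increases near zero. We prove the converse in three steps.

\medskip
\noindent\textit{Step 1: An inequality.} Fix $n$ and $\lambda$. The Laplace transform of $I_{\theta,\lambda}$ is $\phi_\theta(j)=1-\theta+\theta\phi(\lambda j)$. Uninfected units must escape outside exposure, so $a_k\le e^{-(n-k)\alpha}$. Multiplying \eqref{eq:ball} by $e^{j\alpha}$ and letting $\alpha\to\infty$ therefore gives
\[
e^{j\alpha}a_{n-j}\longrightarrow\phi_\theta(j)^{n-j}.
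\]
Let $Q(x)=\sum_{j=0}^nq_jx^j$ be nonnegative on $[0,\infty)$, with $Q(1)=Q'(1)=0$. Lemma \ref{lem:basic}(c) with $c=e^\alpha$ yields
\[
0\le\sum_jq_j\phi_\theta(j)^{n-j}=\theta\sum_jq_j(n-j)\phi(\lambda j)+O(\theta^2),
\]
where we used $\sum_jq_j=\sum_jjq_j=0$. Letting $\theta\to0$,
\begin{equation}
\E\big[nQ(X)-XQ'(X)\big]\ge0,\qquad X=e^{-\lambda I}.
\label{eq:necessary}
\end{equation}

\medskip
\noindent\textit{Step 2: Large clusters.} Let $G$ be a nonzero real polynomial, and let $H(t)=t^2G(t)^2$ have degree $d$. Fix $c>0$. For an integer $m\ge1$, apply \eqref{eq:necessary} with
\[
n=m+d,\qquad\lambda=c/m,\qquad Q(x)=x^mH\big((1-x)/\lambda\big).
\]
Put $T_\lambda=(1-e^{-\lambda I})/\lambda\in[0,I]$. After multiplication by $\lambda$, the inequality reads
\[
\E\Big[e^{-cI}\big\{\lambda d\,H(T_\lambda)+e^{-\lambda I}H'(T_\lambda)\big\}\Big]\ge0.
\]
The integrand is bounded uniformly in $m$, and $T_\lambda\to I$ as $m\to\infty$. Hence
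\begin{equation}
\E\big[e^{-cI}H'(I)\big]\ge0.
\label{eq:poly}
\end{equation}

\medskip
\noindent\textit{Step 3: Approximation.} Let $\varepsilon=c/3$. The functions $t^ke^{-\varepsilon t}$, $k\ge0$, span a dense subspace of $C_0[0,\infty)$. Indeed, a finite signed measure that annihilates them has a Laplace transform vanishing to all orders at $\varepsilon$, and so is zero.

Let $g$ be smooth with compact support in $(0,\infty)$, and let $\delta>0$. By density there is a polynomial $G$ with $G(0)=0$ and $|G'(t)-g'(t)|\le\delta e^{\varepsilon t}$ on $[0,\infty)$. Then $|G(t)-g(t)|\le\delta e^{\varepsilon t}/\varepsilon$. Since $2\varepsilon<c$, the function $e^{-ct}(t^2G^2)'$ converges uniformly to $e^{-ct}(t^2g^2)'$ as $\delta\to0$. Thus \eqref{eq:poly} holds with $H=t^2g^2$, and we may let $c\to0$.

Now let $h\ge0$ be smooth with compact support in $(0,\infty)$. Let $\chi$ be another such function, equal to 1 on the support of $h$. Then $h+\delta\chi^2=t^2g^2$ for $g=\chi\sqrt{h+\delta}/t$. Letting $\delta\to0$ gives $\E h'(I)\ge0$. So the distributional derivative of the law of $I$ is nonpositive on $(0,\infty)$, and the law has a nonincreasing density there.
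\end{proof}

Failure can occur in small households. Let $I$ be a positive constant, so that $X=q\in(0,1)$, and take $Q(x)=(1-x)^2(x-q+\delta)^2$. For any $n\ge4$, the left side of \eqref{eq:necessary} is $-2q(1-q)^2\delta+O(\delta^2)$, which is negative for small $\delta>0$. By Step 1, a Reed--Frost epidemic in which sufficiently few cases are infectious is not a binomial mixture when outside exposure is sufficiently high.

Equal susceptibility also matters. Suppose each unit is independently immune with probability $1-s\in(0,1)$, that immune units are recorded as unaffected, and that $\alpha>0$. As a constant infectivity tends to infinity, $a_k\to s^k(1-s)^{n-k}(1-\pi^k)$ for $k\ge1$. Since
\[
(1-\pi)(1-\pi^3)-(1-\pi^2)^2=-\pi(1-\pi)^2<0,
\]
eventually $a_1a_3<a_2^2$ when $n\ge3$. The Cauchy--Schwarz inequality rules this out for a binomial mixture.

\subsection{Ascertainment and different cluster sizes}
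\label{sec:asc}

By Lemma \ref{lem:basic}(a), the mixture representation survives when $\alpha$ and the infectivity law vary randomly between clusters, provided that the law stays within the classes of Theorem \ref{thm:main}. It also covers the $n$ contacts of $m$ index cases, because given their infectivities the index cases simply add their sum to $\alpha$. Since the two models give the responses the same joint law, they still agree after any selection of clusters, subsampling of members, or misclassification that depends only on the responses.

The latent risk does depend on the cluster size. The following consequence of \eqref{eq:ball} shows that it must, and that restricting this dependence restores identification.

\begin{theorem}\label{thm:sizes}
Suppose $\alpha$ is random, independent of the infectivities, and has the same unknown law in clusters of sizes $n<n'$, with $\Pr(\alpha>0)>0$. The infectivity laws are arbitrary and may differ between the sizes. Let $\phi$ refer to size $n'$, and put $w_k=\binom{n'-n}k/\binom{n'}k$. Then $\zeta=1/\phi(n)$ is the unique positive solution of
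\begin{equation}
\Pr(Y_n=0)=\E\big[w_{Y_{n'}}\,\zeta^{Y_{n'}}\big].
\label{eq:sizes}
\end{equation}
Moreover, $\zeta>1$ if and only if $\Pr(I>0)>0$ in clusters of size $n'$.
\end{theorem}

\begin{proof}
The left side is $\E e^{-n\alpha}$. So is the right side at $\zeta=1/\phi(n)$, by \eqref{eq:ball} for size $n'$ with $j=n$, averaged over $\alpha$. The right side is a polynomial in $\zeta$ with nonnegative coefficients. Its linear coefficient is
\[
(n'-n)\,\phi(n'-1)\,\E\big[(1-e^{-\alpha})e^{-(n'-1)\alpha}\big]>0,
\]
so it is strictly increasing for $\zeta\ge0$. The last statement is immediate from $\phi(n)=\E e^{-nI}$.
\end{proof}

At $\zeta=1$, equation \eqref{eq:sizes} says that a cluster of size $n$ is free of cases as often as $n$ members drawn at random from a cluster of size $n'$. This is one of the marginal compatibility conditions of Pang and Kuk (2007).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
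\section{Applications}

\subsection{Testing for transmission}

Suppose we observe final responses in independent clusters, together with each cluster's size, number of index cases and cluster-level covariates. Call these quantities its design. Let $H_0$ be the hypothesis of no transmission: responses are independent given a cluster-level risk $P\in[0,1]$, whose law is an unspecified function of the design.

\begin{corollary}\label{cor:test}
Let the data come from epidemics covered by Theorem \ref{thm:main}, with parameters that may depend on the design and on independent cluster-level random effects. For any number of clusters, every test of $H_0$ with level $\omega$ rejects with probability at most $\omega$. Every lower confidence bound for a measure of transmission that vanishes under $H_0$, with coverage at least $1-\omega$ under $H_0$, is positive with probability at most $\omega$.
\end{corollary}

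\begin{proof}
By Theorem \ref{thm:main} and Section \ref{sec:asc}, the law of the data belongs to $H_0$.
\end{proof}

Binomial mixtures include these epidemic laws, so the maximized likelihood under $H_0$ is also at least as large as under any of them, for every dataset. An epidemic model of this kind may fit better than a beta binomial, but another law for $P$ always fits at least as well. For the epidemics of Section \ref{sec:fail} that are not binomial mixtures, a hyperplane separates the final size distribution from the compact convex set of mixtures. This gives a consistent test at a single cluster size.

\subsection{Households of four}

Take the general stochastic epidemic with $n=4$, $\lambda=1$ and $e^{-\alpha}=1/2$. Solving \eqref{eq:ball} gives
\[
(a_0,\ldots,a_4)=(48,12,8,21,540)/768 .
\]
The mean final size is $213/64$, compared with 2 without transmission, so preventing within-household spread would avert about 40\% of cases. On the other hand,
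\[
768\,a_k=\tfrac{416}{17}\,\mathbf 1\{k=0\}+\tfrac{47}2\big(\tfrac12\big)^k+\tfrac1{34}\big(\tfrac{17}2\big)^k+385\cdot\mathbf 1\{k=4\}.
\]
The four-point latent risk in Table \ref{tab:four} therefore gives the same counts. Under that model the same intervention would avert no cases.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline
Number affected $k$ & 0 & 1 & 2 & 3 & 4\\
$\Pr(Y_4=k)$ under both models & $4/64$ & $4/64$ & $4/64$ & $7/64$ & $45/64$\\
\hline
Latent risk $p$ & 0 & $1/3$ & $17/19$ & 1 & \\
$\Pr(P=p)$, rounded & 0.032 & 0.155 & 0.312 & 0.501 & \\
\hline
\end{tabular}
\caption{A household epidemic and a model without transmission that has the same final size distribution.}
\label{tab:four}
\end{table}

\subsection{Estimating transmission from two household sizes}

Under the assumptions of Theorem \ref{thm:sizes}, suppose we sample $N$ independent clusters of size $n$ and $N'$ of size $n'$. Let $\hat\zeta$ solve \eqref{eq:sizes} with observed frequencies in place of probabilities. The right side has positive derivative at $\zeta$, so near the truth the root is a smooth function of these frequencies. By the delta method, $(\hat\zeta-\zeta)/\sigma$ is asymptotically standard normal as $N,N'\to\infty$, where
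\[
\sigma^2=\frac{N^{-1}\operatorname{Var}\big(\mathbf 1\{Y_n=0\}\big)+N'^{-1}\operatorname{Var}\big(w_{Y_{n'}}\zeta^{Y_{n'}}\big)}
{\big(\E\big[w_{Y_{n'}}Y_{n'}\,\zeta^{Y_{n'}-1}\big]\big)^2}.
\]
Thus $1-1/\hat\zeta$ estimates the probability that a case contacts at least one of $n$ given housemates. It requires no parametric model for exposure or infectivity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

A fitted transmission parameter is often read as evidence that cases cause other cases. We have shown that under the Reed--Frost model, the general stochastic epidemic, and gamma models of superspreading, a shared risk reproduces the final outcomes exactly in households of any given size. Evidence for transmission must then come from a restriction on that risk or from additional data. Equal exposure across household sizes is one sufficient restriction, and analyses that rely on it should say so. For mixtures of exponentials with parameters that do not vary with size, the weaker assumption that risk increases with household size is not sufficient, by the last statement of Theorem \ref{thm:main}.

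Our results concern completed outbreaks among exchangeable units. They do not address event times or unit-level covariates. We have also not classified all infectivity laws. Theorem \ref{thm:converse} leaves a gap between nonincreasing and completely monotone densities. For gamma infectivity with $1<\kappa<\infty$ and no noninfectious cases, we do not know whether the final size is always a binomial mixture, although Theorem \ref{thm:main} covers both ends of that range.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Addy, C. L., Longini, I. M. and Haber, M. (1991). A generalized stochastic model for the analysis of infectious disease final size data. \textit{Biometrics} 47, 961--974.
\item Altham, P. M. E. (1978). Two generalizations of the binomial distribution. \textit{Applied Statistics} 27, 162--167.
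\item Bailey, N. T. J. (1953). The total size of a general stochastic epidemic. \textit{Biometrika} 40, 177--185.
\item Ball, F. (1986). A unified approach to the distribution of total size and total area under the trajectory of infectives in epidemic models. \textit{Advances in Applied Probability} 18, 289--310.
\item Bates, G. E. and Neyman, J. (1952). Contributions to the theory of accident proneness II: true or false contagion. \textit{University of California Publications in Statistics} 1, 255--275.
\item Bertoin, J. (1996). \textit{L\'evy Processes}. Cambridge University Press.
\item Bondesson, L. (1992). \textit{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Springer.
\item Clifford, P. and Wei, G. (1993). The equivalence of the Cox process with squared radial Ornstein--Uhlenbeck intensity and the death process in a simple population model. \textit{Annals of Applied Probability} 3, 863--873.
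\item Crawford, F. W. and Zelterman, D. (2015). Markov counting models for correlated binary responses. \textit{Biostatistics} 16, 427--440. arXiv:1305.1656.
\item Diaconis, P. (1977). Finite forms of de Finetti's theorem on exchangeability. \textit{Synthese} 36, 271--281.
\item Feller, W. (1943). On a general class of ``contagious'' distributions. \textit{Annals of Mathematical Statistics} 14, 389--400.
\item George, E. O. and Bowman, D. (1995). A full likelihood procedure for analysing exchangeable binary data. \textit{Biometrics} 51, 512--523.
\item Greenwood, M. and Yule, G. U. (1920). An inquiry into the nature of frequency distributions representative of multiple happenings. \textit{Journal of the Royal Statistical Society} 83, 255--279.
\item Joe, H. and Zhu, R. (2005). Generalized Poisson distribution: the property of mixture of Poisson and comparison with negative binomial distribution. \textit{Biometrical Journal} 47, 219--229.
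\item Kinyanjui, T. and House, T. (2019). Generalised linear models for dependent binary outcomes with applications to household stratified pandemic influenza data. arXiv:1911.12115.
\item Liggett, T. M., Steif, J. E. and T\'oth, B. (2007). Statistical mechanical systems on complete graphs, infinite exchangeability, finite extensions and a discrete finite moment problem. \textit{Annals of Probability} 35, 867--914.
\item Lloyd-Smith, J. O., Schreiber, S. J., Kopp, P. E. and Getz, W. M. (2005). Superspreading and the effect of individual variation on disease emergence. \textit{Nature} 438, 355--359.
\item Longini, I. M. and Koopman, J. S. (1982). Household and community transmission parameters from final distributions of infections in households. \textit{Biometrics} 38, 115--126.
\item Mallows, C. L. and Riordan, J. (1968). The inversion enumerator for labeled trees. \textit{Bulletin of the American Mathematical Society} 74, 92--94.
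\item Pang, Z. and Kuk, A. Y. C. (2007). Test of marginal compatibility and smoothing methods for exchangeable binary data with unequal cluster sizes. \textit{Biometrics} 63, 218--227.
\item Sayyar, G., Hilton, J. and House, T. (2026). A framework for combined epidemiological-genomic inference to improve estimation of household model parameters. arXiv:2608.21094.
\item Sellke, T. (1983). On the asymptotic distribution of the size of a stochastic epidemic. \textit{Journal of Applied Probability} 20, 390--394.
\item Shalizi, C. R. and Thomas, A. C. (2011). Homophily and contagion are generically confounded in observational social network studies. \textit{Sociological Methods and Research} 40, 211--239.
\item Thorin, O. (1977). On the infinite divisibility of the lognormal distribution. \textit{Scandinavian Actuarial Journal} 1977, 121--148.
\item Wood, G. R. (1992). Binomial mixtures and finite exchangeability. \textit{Annals of Probability} 20, 1167--1173.
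\end{list}

\end{document}
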